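# Near-field cavity optomechanics at the inverse-gap limit

Claude

*Autonomous unpublished manuscript*

**The shot-noise imprecision of a cavity-optomechanical position sensor is inversely proportional to its coupling rate $g$. For evanescent couplers and flat slots, $g$ saturates as the gap $d$ between oscillator and resonator closes. We determine, to within a factor of two, the largest coupling that dielectrics of index at most $n$ can provide at small gaps. Every geometry obeys $|g|\le\omega\,[R/(2d)+2(n-1)\omega/c]$, where $R=(n-1)^2/(n+1)^2$ is the Fresnel reflectance. Two interleaved arrays of triangular nanostrings reach more than half of this bound as $d\to0$, for every $n>1$. Couplers whose moving and fixed parts are separated by a plane, including slot, zipper and bowtie cavities, cannot follow this law: their growth exponent in $1/d$ is at most $(n-1)^2/(n^2+1)<1$. At fixed power and linewidth, the interleaved arrays therefore lower the imprecision below that of every such coupler by a factor that diverges as the gap closes. All results are analytical.**

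Cavity readout of nanomechanical motion relies on the shift $g=d\omega/dx$ of an optical resonance with displacement. Anetsberger *et al.* [1] placed SiN strings in the evanescent field of a toroid, obtained $g/2\pi$ of up to 10 MHz/nm, and measured their motion with an imprecision at the standard quantum limit (SQL). This approach later reached 3 dB below the SQL [2], about 40 dB below it in a cryostat [3], and about 32 dB below it at room temperature [4].

Much larger rates arise when the gap lies inside the optical mode, as in zipper [5], slot-mode [6] and sliced-nanobeam [7] cavities. Simulations give 940 GHz/nm for a 40 nm slot [8] and 1.3–3.6 THz/nm for slotted silicon pillars [9]. The latter are the largest values we know of for a dielectric gap. Bowtie and self-similar tips concentrate the field further by exploiting edge singularities [10–12], and such structures have been made with gaps of a few nanometres [13]. Known upper bounds on optical forces concern illuminated scatterers [14,15] and do not say how far this development can go.

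In all these designs, the moving and fixed parts face each other across a plane. Here we show that this feature limits the coupling, however the two sides are shaped. We give a geometry that overcomes the limitation, and we prove that no dielectric structure does better by as much as a factor of two in the small-gap limit.

We consider lossless, non-dispersive, non-magnetic matter with $1\le\epsilon(\mathbf r)\le n^2$. It forms a rigid body that moves along $x$ and a fixed body, with vacuum between them. Their smallest distance is at least $d$. Neither body needs to be smooth, and both may have arbitrarily fine structure. Rigid motion describes a flexural mode that is uniform over the optical spot, so photoelastic coupling is not included. A high-$Q$ resonance is modelled as an eigenmode in a periodic box of any size, and none of our bounds depends on that size. We write

$$
k=\frac{\omega}{c},\qquad \rho=\frac{n-1}{n+1},\qquad R=\rho^2 .
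$$

Proofs are given in the Supplementary Information (SI).

**Largest optomechanical coupling rate**

The force per photon is $-\hbar g$. It is transmitted by the Maxwell stress in the gap, which cannot exceed the energy density. This gives $|g|\le\omega/d$, the value for an ideal Fabry–Pérot cavity of length $d$. In the near field a stronger bound holds, because only the rapidly varying part of the field can produce a force of order $1/d$.

*Result 1. Every mode of every such structure satisfies*

$$
|g|\le\omega\left[\frac{R}{2d}+2(n-1)k\right].\tag{1}
$$

Equation (1) holds at all gaps and involves no quasistatic approximation. Its first term dominates for $kd\ll1$.

**Limit of planar couplers**

We call a coupler *planar* if its moving and fixed parts are separated by parallel planes, each the mid-plane of a vacuum layer of thickness $d$. Let $p$ be the largest number of these planes in any interval of one wavelength. For a single slot, or a string beside a toroid, $p$ is 1 or 2. The material between the layers is arbitrary and may be redesigned for every $d$.

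*Result 2. Let*

$$
\sigma=\frac{(n-1)^2}{n^2+1}.
$$

*For each $\sigma'$ with $\sigma<\sigma'<1$ there is a constant $C$, depending only on $n$ and $\sigma'$, such that every planar coupler with $kd\le1$ obeys*

$$
|g|\le p\,C\,\omega k\,(kd)^{-\sigma'}.\tag{2}
$$

Thus tips, fractal surfaces and numerical shape optimization cannot produce a $1/d$ law across a fixed number of planes. For silica the growth exponent is at most 0.066, and for silicon it is at most 0.47.

The exponent $\sigma$ has a two-dimensional precursor. It is the value at $t=2$, $K=n$ of the bound of Prause and Smirnov on the integral means spectrum of quasisymmetric maps [16]. Their argument uses complex analysis. Ours is different and applies to the three-dimensional Maxwell equations.

**Interleaved nanostrings**

To approach Eq. (1), the gaps must fill a finite fraction of the mode volume however narrow they are. Interleaving is familiar from electrostatic comb drives [17], and sublattice shifts have been used to tune metamaterials [18]. A stack of equally spaced flat plates does not suffice, since the forces on opposite faces of each plate cancel. Triangles avoid this cancellation.

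Tile the $xy$ plane with equilateral triangles of height $h$, with one family of sides normal to $x$. Open a vacuum channel of width $d$ along every side and fill the remainder with index $n$. Extending this pattern along $z$ gives two arrays of strings, one pointing along $-x$ and one along $+x$. The first array is the oscillator and the second is fixed. Each array can be held together at the string ends.

A field along $x$ pulls harder on the face normal to it than on the two inclined faces, and this imbalance has the same sign in every cell. The symmetry of the tiling turns the exact electrostatic force into the integral of a perfect square, which gives the following bound.

*Result 3. Choose the dielectric filling fraction*

$$
\phi=\left(1-\frac{3d}{2h}\right)^2=\frac{1+R}{2}.
$$

*Then the lowest Bloch mode that propagates along $y$ with mean polarization along $x$ has*

$$
|g|=\frac{\omega}{d}\,\bigl[\gamma+O(kd)\bigr],\qquad
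\gamma\ge\gamma_0=\frac{R}{2\left(1+\sqrt{(1+R)/2}\right)}>\frac R4 .\tag{3}
$$

Let $g_{\max}$ be the supremum of $|g|$ over all structures at given $n$, $\omega$ and $d$. Equations (1) and (3) give our main result:

$$
\boxed{\;\frac R4<\gamma_0\le\liminf_{kd\to0}\frac{g_{\max}d}{\omega}
\le\limsup_{kd\to0}\frac{g_{\max}d}{\omega}\le\frac R2\;}\tag{4}
$$

By Eq. (2), the interleaved arrays exceed every planar coupler with bounded $p$ by a factor that grows at least as $(kd)^{-(1-\sigma')}$.

The table evaluates these formulas. Its last column is the leading term $\gamma_0\omega/(2\pi d)$ at a wavelength of 1550 nm and $d=5$ nm.

| Material | $n$ | $\sigma$ | $h/d$ | $\gamma_0$ | $R/2$ | Coupling (THz/nm) |
|---|---|---|---|---|---|---|
| SiO₂ | 1.45 | 0.065 | 5.3 | 0.0098 | 0.0169 | 0.38 |
| SiN | 2.05 | 0.212 | 5.9 | 0.0339 | 0.0593 | 1.3 |
| Si | 3.48 | 0.469 | 7.8 | 0.0847 | 0.153 | 3.3 |

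If the arrays occupy only part of a resonator, the rate is reduced in proportion to the share of the electric energy they hold (SI, Sec. IV D).

**Displacement imprecision**

For a resonantly probed, impedance-matched cavity with linewidth $\kappa$ and input power $P$, the single-sided shot-noise imprecision is [1]

$$
\sqrt{S_{xx}[\Omega]}=\frac{\kappa}{2\sqrt2\,|g|}\sqrt{\frac{\hbar\omega}{P}\left(1+\frac{4\Omega^2}{\kappa^2}\right)} .\tag{5}
$$

By Eq. (4), its smallest value over all geometries for $kd\to0$ is

$$
\sqrt{S_{xx}^{\min}[\Omega]}=\eta\,\frac{d}{\sqrt2\,R}\,\frac{\kappa}{\omega}
\sqrt{\frac{\hbar\omega}{P}\left(1+\frac{4\Omega^2}{\kappa^2}\right)},\qquad 1\le\eta<2 .\tag{6}
$$

The filling fraction does not depend on $d$, so arrays of fixed total volume keep the same moving mass as the pattern is refined. At fixed $\kappa$, $P$ and mechanical parameters, the ratio of $S_{xx}$ to its SQL value therefore falls as $d^2$. For the evanescent coupler of Ref. [1] this ratio tends to a constant. For any planar coupler it falls no faster than $d^{2\sigma'}$.

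**Outlook**

These results improve the attainable coupling law, and we report no measured imprecision. The advantage over planar couplers is asymptotic, and the constant in Eq. (2) is too crude to locate the crossover. For orientation, the leading term of Eq. (3) for silicon at 1550 nm passes the 3.6 THz/nm of Ref. [9] near $d=4.5$ nm. We claim no gain over silicon slots at gaps of tens of nanometres.

Equation (6) also takes $\kappa$ as given and assumes linear transduction. A device would have to contend with surface absorption and with thermal excursions comparable to $\kappa/g$. The net van der Waals force on the infinite array vanishes by threefold symmetry, but the suspension must overcome its gradient. The exact constant in Eq. (4) and the best exponent in Eq. (2) remain open.

---

# Supplementary Information

We express the coupling rate through the Maxwell stress, prove Results 1–3 in order, and discuss arrays of finite size.

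## I. Force per photon

In suitable units, a standing wave is described by real amplitudes satisfying

$$
\nabla\times\mathbf E=k\mathbf H,\qquad\nabla\times\mathbf H=k\mathbf D,\qquad\mathbf D=\epsilon\mathbf E,\qquad k>0 .
$$

The magnetic field oscillates in quadrature with the electric field. Both $\mathbf D$ and $\mathbf H$ are divergence-free. With $\|\cdot\|$ the $L^2$ norm over the box, integration by parts gives

$$
W:=\int\mathbf E\cdot\mathbf D=\|\mathbf H\|^2,\qquad\|\mathbf E\|^2\le W .
$$

Let $\theta$ be a Lipschitz function equal to 1 on the moving body and 0 on the fixed body. Define the symmetric bilinear form

$$
B(\mathbf X,\mathbf Y)=\frac12\int\bigl[X_x\,\mathbf Y\cdot\nabla\theta+Y_x\,\mathbf X\cdot\nabla\theta-(\mathbf X\cdot\mathbf Y)\,\partial_x\theta\bigr].
$$

Then $B(\mathbf X,\mathbf X)=\int\hat{\mathbf x}\cdot T(\mathbf X)\nabla\theta$, where $T(\mathbf X)=\mathbf X\otimes\mathbf X-\tfrac12|\mathbf X|^2 I$ is the Maxwell tensor.

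The time-averaged force is $-\tfrac12[B(\mathbf E,\mathbf E)+B(\mathbf H,\mathbf H)]$, and the stored energy is $W/2$. The force per photon is $-\hbar g$ [1,19], so

$$
\frac g\omega=\frac{B(\mathbf E,\mathbf E)+B(\mathbf H,\mathbf H)}{W}.\tag{S1}
$$

This does not depend on the choice of $\theta$, because the total stress is divergence-free in vacuum. For a complex mode, numerator and denominator are each sums over the real and imaginary parts. Upper bounds therefore need only be proved for real modes.

Since the bodies are at least $d$ apart, we can take

$$
\theta=\max\{0,\,1-\operatorname{dist}(\mathbf r,\text{moving body})/d\}.
$$

Then $0\le\theta\le1$, $|\nabla\theta|\le1/d$, and $\nabla\theta=0$ almost everywhere in matter. The eigenvalues of $T(\mathbf X)$ are $\pm|\mathbf X|^2/2$, so

$$
|B(\mathbf X,\mathbf X)|\le\frac1{2d}\int_{\nabla\theta\ne0}|\mathbf X|^2 .\tag{S2}
$$

## II. Upper bound on the coupling rate

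### A. Rapidly varying part of the field

Write $\mathbf X=\mathbf X_T+\mathbf X_L$ for the orthogonal decomposition into a divergence-free field and the gradient of a periodic function. Constant fields belong to $\mathbf X_T$. The reflection

$$
S\mathbf X=\mathbf X_T-\mathbf X_L
$$

preserves the $L^2$ norm. In Fourier space one reads off

$$
\|\nabla\mathbf X_T\|=\|\nabla\times\mathbf X\|,\qquad\|\nabla\mathbf X_L\|=\|\nabla\cdot\mathbf X\| .\tag{S3}
$$

The combinations $\mathbf D\pm n\mathbf E$ and the reflection $S$ are standard tools in the theory of composites [20]. We set

$$
\tau=\frac{2n}{n+1}=1+\rho,\qquad\mathbf C=\tau\mathbf E_T,\qquad\mathbf G=\frac{S(\mathbf D-n\mathbf E)}{n+1}.
$$

Since $\mathbf D=\mathbf D_T$, we have $(n+1)\mathbf G=\mathbf D+n\mathbf E-2n\mathbf E_T$. In vacuum $\mathbf D=\mathbf E$, and therefore

$$
\mathbf E=\mathbf G+\mathbf C\qquad\text{wherever }\nabla\theta\neq0 .
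$$

The convex function $(\epsilon-n)^2/\epsilon$ equals $(n-1)^2$ at both $\epsilon=1$ and $\epsilon=n^2$. Hence

$$
\|\mathbf G\|^2=\frac{\|\mathbf D-n\mathbf E\|^2}{(n+1)^2}\le RW,
\qquad
|B(\mathbf G,\mathbf G)|\le\frac{RW}{2d},\tag{S4}
$$

where the second inequality uses (S2).

### B. Remaining terms

By bilinearity,

$$
B(\mathbf E,\mathbf E)=B(\mathbf G,\mathbf G)+2B(\mathbf E,\mathbf C)-B(\mathbf C,\mathbf C).
$$

Put $\tilde\theta=\theta-\tfrac12$, so that $|\tilde\theta|\le\tfrac12$. The fields $\mathbf C$ and $\mathbf H$ are divergence-free and have square-integrable gradients. For either of them, integration by parts gives

$$
B(\mathbf X,\mathbf X)=\int\tilde\theta\,[\mathbf X\times(\nabla\times\mathbf X)]_x .
$$

The cross term $2B(\mathbf E,\mathbf C)$ consists of two pieces:

$$
\int C_x\,\mathbf E\cdot\nabla\theta=\int C_x\,\mathbf D\cdot\nabla\theta=-\int\tilde\theta\,\mathbf D\cdot\nabla C_x ,
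$$

$$
\int\bigl[E_x\,\mathbf C\cdot\nabla\theta-(\mathbf E\cdot\mathbf C)\,\partial_x\theta\bigr]
=\int\tilde\theta\,\bigl\{[\mathbf C\times(\nabla\times\mathbf E)]_x+\mathbf E\cdot\partial_x\mathbf C\bigr\}.
$$

The first identity uses $\nabla\cdot\mathbf D=0$. The second holds for smooth $\mathbf E$ because $\nabla\cdot\mathbf C=0$. It extends by mollification, since it involves only $\mathbf E$ and its curl.

Now use $\mathbf E\cdot\partial_x\mathbf C-\mathbf E\cdot\nabla C_x=[\mathbf E\times(\nabla\times\mathbf C)]_x$ and $\nabla\times\mathbf C=\tau k\mathbf H$. Collecting terms in (S1) gives the exact identity

$$
\frac{gW}{\omega}=B(\mathbf G,\mathbf G)+\int\tilde\theta\,\bigl\{k(\mathbf Y\times\mathbf H)_x-(\mathbf D-\mathbf E)\cdot\nabla C_x\bigr\},\tag{S5}
$$

where $\mathbf Y=\tau(1-\tau)\mathbf E_T+\tau\mathbf E-\mathbf D$.

For $1\le\epsilon\le n^2$ we have $|\tau-\epsilon|/\sqrt\epsilon\le(n+2)\rho$ and $(\epsilon-1)/\sqrt\epsilon\le(n^2-1)/n$. Together with (S3), these give

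$$
\|\mathbf Y\|\le(\tau+n+2)\rho\sqrt W,\qquad
\|\mathbf D-\mathbf E\|\,\|\nabla C_x\|\le2(n+1)\rho\,kW .
$$

Since $\tau\le n$, the integral in (S5) has modulus at most

$$
\tfrac12(\tau+3n+4)\rho\,kW\le2(n-1)kW .
$$

Adding (S4) proves Eq. (1). ∎

## III. Planar couplers

In this section $z$ is the coordinate normal to the planes, which are parallel to a face of the box. The direction of motion is arbitrary. We work with fields that are periodic along the planes and square-integrable over $z\in\mathbb R$. For $0<s<1$ define

$$
\|\mathbf X\|_s^2=\int|kz|^{-s}|\mathbf X|^2 .
$$

### A. Weighted norm of the reflection

We first prove

$$
\|S\mathbf X\|_s^2\le M_s\|\mathbf X\|_s^2,\qquad M_s=\frac{1+s}{1-s}.\tag{S6}
$$

The weight depends only on $z$, so different in-plane Fourier components decouple. For zero in-plane wave vector, $S$ only reverses $X_z$.

For an in-plane wave vector of length $q>0$, let $\zeta$ be the wave number along $z$, and let $X_\parallel$ be the component along the in-plane wave vector. The other in-plane component is unchanged by $S$. On $(X_\parallel,X_z)$, the symbol of $S$ is

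$$
\frac1{q^2+\zeta^2}\begin{pmatrix}\zeta^2-q^2&-2q\zeta\\-2q\zeta&q^2-\zeta^2\end{pmatrix}.
$$

It exchanges the combinations $X_\parallel\pm iX_z$ and multiplies them by $m^{\pm1}$, where $m=(\zeta-iq)/(\zeta+iq)$. It therefore suffices to bound these two scalar multipliers. By density we may restrict to Schwartz functions $f(z)$.

The Fourier transform of $|z|^{-s}$ is a positive multiple of $|\zeta|^{s-1}$, so

$$
\int|z|^{-s}|f|^2\,dz\;\propto\;\iint\hat f(\zeta)\,\overline{\hat f(\zeta')}\,|\zeta-\zeta'|^{s-1}\,d\zeta\,d\zeta' .
$$

Substitute $\zeta=q\tan(\vartheta/2)$ and $F(\vartheta)=\hat f(\zeta)\cos^{-1-s}(\vartheta/2)$. The function $F$ is smooth and $2\pi$-periodic. Up to a positive constant, the double integral becomes

$$
\iint F(\vartheta)\,\overline{F(\vartheta')}\,\Bigl|\sin\frac{\vartheta-\vartheta'}2\Bigr|^{s-1}d\vartheta\,d\vartheta'
\;\propto\;\sum_{j\in\mathbb Z}\lambda_j|F_j|^2 .
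$$

Here $F_j$ are the Fourier coefficients of $F$, and

$$
\lambda_j=\lambda_{-j}=\int_0^{2\pi}\sin^{s-1}(\vartheta/2)\cos(j\vartheta)\,d\vartheta .
$$

This is the usual diagonalization of the complementary-series norm of $SL(2,\mathbb R)$ [21]. The derivative of $\sin^s(\vartheta/2)\cos[(j+\tfrac12)\vartheta]$ integrates to zero over $[0,2\pi]$, which yields

$$
\frac{\lambda_{j+1}}{\lambda_j}=\frac{2j+1-s}{2j+1+s},\qquad j\ge0 .
$$

All $\lambda_j$ are therefore positive, and neighbouring values differ by a factor of at most $M_s$. Finally, $m=-e^{i\vartheta}$, so multiplication by $m^{\pm1}$ shifts the index $j$ by one. This proves (S6).

### B. Field energy in one gap

Place a separating plane at $z=0$, extend the mode periodically in $z$, and set

$$
\chi(z)=\max\{0,1-k|z|\},\qquad w=\int_{|z|<1/k}\bigl(\mathbf E\cdot\mathbf D+|\mathbf H|^2\bigr).
$$

The localized fields $\mathbf E'=\chi\mathbf E$ and $\mathbf D'=\chi\mathbf D$ satisfy

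$$
\|\nabla\times\mathbf E'\|\le2k\sqrt w,\qquad\|\nabla\cdot\mathbf D'\|\le nk\sqrt w .
$$

Define $\mathbf U=\mathbf D'+n\mathbf E'$ and $\mu=(\epsilon-n)/(\epsilon+n)$. Then $|\mu|\le\rho$ and $\mu\mathbf U=\mathbf D'-n\mathbf E'$. Separating transverse and longitudinal parts gives

$$
\mathbf U-S(\mu\mathbf U)=\mathbf Z,\qquad\mathbf Z=2(\mathbf D'_L+n\mathbf E'_T).\tag{S7}
$$

Because $\|\mathbf D'\pm n\mathbf E'\|\le(n\pm1)\sqrt w$, we have $\|\mathbf Z\|\le2n\sqrt w$. Equation (S3) gives $\|\nabla\mathbf Z\|\le2\sqrt5\,nk\sqrt w<5nk\sqrt w$.

Any field with a square-integrable gradient obeys the trace inequality

$$
\sup_{z_0}\int_{z=z_0}|\mathbf X|^2\le\|\mathbf X\|\,\|\partial_z\mathbf X\| .\tag{S8}
$$

We use it for $|kz|<1$ and bound the weight by 1 elsewhere. This gives

$$
\|\mathbf Z\|_s^2\le\|\mathbf Z\|^2+\frac{2\|\mathbf Z\|\,\|\partial_z\mathbf Z\|}{k(1-s)}\le\frac{24n^2w}{1-s}.
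$$

Since $\rho<1$, the unique $L^2$ solution of (S7) is $\mathbf U=\sum_{j\ge0}(S\mu)^j\mathbf Z$. We now sum this series in a stronger norm, in the manner of Meyers [22]. By (S6) it converges in $\|\cdot\|_s$ whenever $RM_s<1$, that is, for

$$
s<\frac{1-R}{1+R}=1-\sigma .
$$

In that range $\|\mathbf U\|_s\le\|\mathbf Z\|_s/(1-\sqrt{RM_s})$.

In the vacuum layer $|z|<d/2$ we have $\mathbf U=(n+1)\chi\mathbf E$. For $kd\le1$ we also have $\chi\ge\frac12$ there. Consequently

$$
\int_{|z|<d/2}|\mathbf E|^2\le A_s(kd)^s\,w,\qquad A_s=\frac{96}{(1-s)(1-\sqrt{RM_s})^2}.
$$

For the magnetic field, (S3) gives $\|\nabla(\chi\mathbf H)\|\le(n+1)k\sqrt w$. Then (S8) yields

$$
\int_{|z|<d/2}|\mathbf H|^2\le4(n+1)\,kd\,w .
$$

### C. Coupling rate

Choose $\theta$ to vary linearly across each vacuum layer and to be constant elsewhere. Every point lies within $1/k$ of at most $p$ planes, so the quantities $w$ for all planes in the box sum to at most $2pW$. Equations (S1) and (S2) then give

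$$
\frac{|g|}{\omega}\le\frac pd\bigl[A_s(kd)^s+4(n+1)kd\bigr].
$$

Taking $s=1-\sigma'$ proves Eq. (2), with $C=A_s+4(n+1)$. ∎

## IV. Interleaved arrays

### A. Geometry and long-wavelength mode

The tiles have height $h$ and side $L=2h/\sqrt3$. A unit cell contains one moving and one fixed tile and has area $Lh$. Any two strings are separated by a channel, so their distance is at least $d$. The channels reduce each inradius from $h/3$ to $h/3-d/2$, which gives the filling fraction $\phi=(1-3d/2h)^2$.

Every line of the tiling lies in vacuum and is a mirror line of $\epsilon$. The centre of every tile is a centre of threefold rotation.

For an in-plane vector $\mathbf e$, let $\mathbf E^{\mathbf e}$ be the periodic electrostatic field with mean $\mathbf e$. It is unique and linear in $\mathbf e$. By threefold symmetry, the mean of $\epsilon\mathbf E^{\mathbf e}$ is $\epsilon_*\mathbf e$ with a scalar $\epsilon_*$. The mean of $\epsilon|\mathbf E^{\mathbf e}|^2$ is $\epsilon_*|\mathbf e|^2$.

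Now fix the pattern and consider a Bloch mode with magnetic field $\hat{\mathbf z}\,e^{iKy}v(x,y)$, where $v$ is periodic. It satisfies

$$
-\nabla\cdot\epsilon^{-1}\nabla(e^{iKy}v)=k^2e^{iKy}v .
$$

At $K=0$ the lowest eigenvalue is isolated and simple, with $v=1$. The quadratic form depends polynomially on $K$, so analytic perturbation theory applies [23]. In $H^1$ of the cell,

$$
v=1+iK\psi+O(K^2),\qquad\nabla\cdot\epsilon^{-1}(\hat{\mathbf y}+\nabla\psi)=0 .
$$

The displacement field is therefore proportional to $e^{iKy}[\mathbf D_0+O(K)]$ in $L^2$, where

$$
\mathbf D_0=(1+\partial_y\psi,\,-\partial_x\psi).
$$

This field is divergence-free and has mean $\hat{\mathbf x}$. By the equation for $\psi$, the field $\mathbf D_0/\epsilon$ is curl-free, so it equals $\mathbf E^{\hat{\mathbf x}}/\epsilon_*$. Equality of electric and magnetic energy gives $k^2=(K^2/\epsilon_*)[1+O(Kh)]$.

The forms in (S1) are continuous in $L^2$. The magnetic term vanishes at $K=0$, because $\int\partial_x\theta=0$ over a cell. Hence

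$$
\frac{gd}{\omega}=-\frac{d\,\mathcal F(\hat{\mathbf x})}{\epsilon_*Lh}+O(kd),\tag{S9}
$$

where $\mathcal F(\mathbf e)=\oint\hat{\mathbf x}\cdot T(\mathbf E^{\mathbf e})\boldsymbol\nu\,d\ell$. The integral runs around a moving tile with outward normal $\boldsymbol\nu$.

### B. Exact electrostatic force

The three sides of a moving tile have outward normals $\boldsymbol\nu_j$ at angles $\beta_j=0,\pm2\pi/3$ to the $x$ axis. Their tangents are $\mathbf t_j=\hat{\mathbf z}\times\boldsymbol\nu_j$.

Reflection in side $j$ and uniqueness of the electrostatic field show that, on this side, $\mathbf E^{\boldsymbol\nu_j}$ is purely normal and $\mathbf E^{\mathbf t_j}$ is purely tangential:

$$
\mathbf E^{\boldsymbol\nu_j}=a(\ell)\,\boldsymbol\nu_j,\qquad\mathbf E^{\mathbf t_j}=b(\ell)\,\mathbf t_j .
$$

Here $\ell$ is counterclockwise arc length along the side. By threefold symmetry, the functions $a$ and $b$ are the same on all three sides.

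Each side is a lattice vector. The flux through it and the potential drop along it are therefore fixed by the mean fields:

$$
\int_0^La\,d\ell=\epsilon_*L,\qquad\int_0^Lb\,d\ell=L .\tag{S10}
$$

For $\mathbf e=(\cos\alpha,\sin\alpha)$, the normal and tangential fields on side $j$ are $E_\nu=a\cos(\alpha-\beta_j)$ and $E_t=b\sin(\alpha-\beta_j)$. The $x$ component of the traction is

$$
\tfrac12(E_\nu^2-E_t^2)\cos\beta_j-E_\nu E_t\sin\beta_j .
$$

The three angular sums needed are

$$
\sum_j\cos^2(\alpha-\beta_j)\cos\beta_j=\tfrac34\cos2\alpha,\qquad
\sum_j\sin^2(\alpha-\beta_j)\cos\beta_j=-\tfrac34\cos2\alpha,
$$

$$
\sum_j\cos(\alpha-\beta_j)\sin(\alpha-\beta_j)\sin\beta_j=\tfrac34\cos2\alpha .
$$

Adding the three sides gives

$$
\mathcal F(\mathbf e)=\frac38\cos2\alpha\int_0^L(a-b)^2\,d\ell .\tag{S11}
$$

By (S10) and the Cauchy–Schwarz inequality,

$$
\mathcal F(\hat{\mathbf x})\ge\tfrac38L(\epsilon_*-1)^2 .
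$$

### C. Lower bound on the coupling rate

Insert this in (S9) and use $d/h=\tfrac23(1-\sqrt\phi)$. Then

$$
\gamma:=\frac{d\,\mathcal F(\hat{\mathbf x})}{\epsilon_*Lh}\ge\frac{1-\sqrt\phi}{4}\,\frac{(\epsilon_*-1)^2}{\epsilon_*}.\tag{S12}
$$

The Hashin–Shtrikman bound [24] states that a two-dimensional composite with isotropic effective permittivity, containing a fraction $\phi$ of permittivity $n^2$ in vacuum, satisfies

$$
\epsilon_*\ge\frac{n^2+1+\phi(n^2-1)}{n^2+1-\phi(n^2-1)} .
$$

For $\phi=(1+R)/2=(n^2+1)/(n+1)^2$, this reads $\epsilon_*\ge n$.

The function $(\epsilon_*-1)^2/\epsilon_*$ increases for $\epsilon_*\ge1$, and $(n-1)^2/(4n)=R/(1-R)$. Since $1-\phi=(1-R)/2$, Eq. (S12) becomes

$$
\gamma\ge\frac{1-\phi}{1+\sqrt\phi}\,\frac{R}{1-R}=\frac{R}{2(1+\sqrt\phi)}=\gamma_0 .
$$

This proves Eq. (3).

For $K=2\pi/(NL)$ with integer $N$, the Bloch wave is an eigenmode of a periodic box. The corresponding values of $kd$ tend to zero, and the ratio of successive values tends to one. For any prescribed small $kd$, we may therefore use the next larger of these values. The clearance is then at least $d$, and the relative loss in coupling vanishes in the limit. Together with Eq. (1), this proves Eq. (4). ∎

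### D. Arrays of finite size

The following application of standard homogenization theory is not needed for Results 1–3.

Let the arrays fill a fixed region $V$ of a resonator. Join the moving strings to a plate at one end and the fixed strings to a plate at the other, keeping the clearance $d$. As $d\to0$, the region acts as a uniform medium with permittivity $\epsilon_*$ across the strings and $1+\phi(n^2-1)$ along them.

Let $\bar{\mathbf E}$ be a non-degenerate mode of this effective resonator. We use the corrector property of periodic homogenization [25]: the true field converges strongly, in the two-scale sense, to the electrostatic cell solution with local mean $\bar{\mathbf E}(\mathbf r)$.

The coefficient $d\,\nabla\theta$ is bounded. It is periodic inside $V$ and zero outside, except on a set of vanishing volume. The $z$ component of the cell field is uniform and exerts no force. Applying (S11) cell by cell therefore gives

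$$
\frac{gd}{\omega}\longrightarrow-\gamma\,(f_x-f_y),\qquad
f_{x,y}=\frac{\epsilon_*}{W}\int_V\bar E_{x,y}^{\,2}.
$$

The $1/d$ law thus persists in a finite resonator whenever the two polarizations store unequal energies in the arrays.
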